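\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\fS}{\mathbf S}
\newcommand{\fZ}{\mathbf Z}
\newcommand{\fI}{\mathbf I}
\newcommand{\map}{\mathrm{map}}

\title{Ramification and the sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if the derived category of a scheme is defined over the sphere spectrum, then no prime number lies in the square of the maximal ideal of any of its local rings. No monoidal structure is assumed. In particular, a regular arithmetic scheme with this property is smooth over $\Z$, and we determine the regular local rings essentially of finite type over $\Z$ which are the homology of an associative ring spectrum. We also show that an order of finite global dimension which is defined over the sphere lies in a product of matrix algebras over $\Q$. By contrast, singular models always exist. Every number field has an order which is the homology of a finite associative ring spectrum, and every smooth proper variety over $\Q$ is derived equivalent to the rationalization of such a spectrum.
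\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a ring. A lift of $A$ to the sphere spectrum $\Sph$ is an $\E_1$-ring $\cA$ together with an isomorphism of graded rings
$$H_*(\cA,\Z)\simeq A,$$
where $A$ is placed in degree $0$. Monoid rings have lifts, and so do \'etale algebras over polynomial rings \cite[Section 7.5]{HA}. On the other hand, $\F_p$ has no lift, since the Moore spectrum $\Sph/p$ is not associative (see \cite{Toda}, \cite{Angeltveit}). Schw\"anzl, Vogt and Waldhausen \cite{SVW} used topological Hochschild homology to show that one cannot adjoin $\sqrt{-1}$ to $\Sph$, and their method applies to other rings of integers in view of \cite{LM}. If one asks for an $\E_\infty$-lift, then the Tate-valued Frobenius yields a lift of Frobenius on the $p$-adic completion of $A$ (see \cite[Section IV.1]{NS}, \cite{Yuan}), and this rules out ramification. That argument is not available for associative lifts, which are much more abundant: Burklund \cite{Burklund} has shown that $\Sph/8$ and, for $p$ odd, $\Sph/p^2$ are $\E_1$-rings.

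We consider the problem of deciding which arithmetic schemes come from the sphere in this associative sense. We solve it for regular local rings essentially of finite type over $\Z$ and for regular proper schemes of dimension at most two. We also show that, for smooth proper varieties over $\Q$, there is no obstruction once singular noncommutative models are allowed.

\subsection{Ramification as an obstruction}

We work with derived categories, so as to include schemes which are not affine.

\begin{defn}
Let $k$ be $\Sph$ or one of its truncations $\tau_{\leq n}\Sph$, where $n\geq0$. A $\Z$-linear presentable stable $\infty$-category $\cD$ descends to $k$ if there are a $k$-linear presentable stable $\infty$-category $\cC$ and a $\Z$-linear equivalence
$$\cD\simeq D(\Z)\otimes_{D(k)}\cC.$$
\end{defn}

If $A$ has a lift, then $D(A)$ descends to $\Sph$, hence to every truncation of $\Sph$. For a scheme $X$ we denote by $D(X)$ its quasi-coherent derived $\infty$-category.

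\begin{thm}\label{thmscheme} (cf. Section \ref{sectschemes}).
Let $p$ be a prime number and let $X$ be a scheme such that $D(X)$ descends to $\tau_{\leq 2p-3}\Sph$. Then $p\notin\mathfrak m_x^2$ for every $x\in X$, where $\mathfrak m_x$ is the maximal ideal of $\cO_{X,x}$.
\end{thm}

The bound $2p-3$ is optimal, because $\tau_{\leq 2p-4}\Sph\rightarrow\Z$ is a $p$-local equivalence. The square is also optimal, because $\Z/p^2$ has a lift for $p$ odd. Recall that a regular local ring $(R,\mathfrak m)$ is unramified if $\mathfrak m^2$ contains no prime number.

\begin{cor}\label{corregular}
\begin{enumerate}
\item Let $X$ be a regular scheme of finite type over $\Z$. If $D(X)$ descends to $\Sph$, then $X$ is smooth over $\Z$.
\item Let $R$ be a regular local ring essentially of finite type over $\Z$. The following are equivalent: $R$ is unramified; $R$ lifts to an $\E_\infty$-ring; $R$ lifts to an $\E_1$-ring; $D(R)$ descends to $\Sph$.
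\item Let $X$ be a connected regular scheme of dimension at most two, proper over $\Z$. Then $D(X)$ descends to $\Sph$ if and only if $X$ is $\mathrm{Spec}(\Z)$ or $\mathbb P^1_\Z$.
\end{enumerate}
\end{cor}

For example, $\Z[x,y]/(xy-p)$ has no lift. The proof rests on the operator $\chi:M\rightarrow M[2]$ attached by Eisenbud \cite{Eisenbud} to a hypersurface, here the hypersurface $p=0$. We show that descent forces $\chi^p=0$. The reason is that $THH_*(\F_p)$ is a polynomial algebra whereas $HH_*(\F_p/\Z)$ is a divided power algebra, so that the map between them is divisible by $p!$ in degree $2p$. For $\F_p$ itself, the relation $\chi^p=0$ is part of the computation of Mac Lane cohomology in \cite{FLS}, and it was used by Dugger and Shipley \cite{DS} to construct topologically equivalent differential graded algebras. The argument applies equally to noncommutative rings.

\begin{thm}\label{thmring} (cf. Section \ref{sectschemes}).
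Let $A$ be a ring without $p$-torsion such that $D(A)$ descends to $\tau_{\leq 2p-3}\Sph$. For any nonzero $A/p$-module $M$ we have
$$\mathrm{pd}_A(M)=\mathrm{pd}_{A/p}(M)+1$$
in $\mathbb N\cup\{\infty\}$. In particular, if $A$ has finite global dimension then so does $A/p$.
\end{thm}

The sphere has no nontrivial connected Galois extension \cite{Rognes}, and its Brauer group vanishes \cite{AG}. The following result is of the same kind, with regularity in place of separability.

\begin{cor}\label{cororder} (cf. Section \ref{sectorders}).
Let $A$ be an order of finite global dimension in a finite dimensional semisimple $\Q$-algebra $B$. If $D(A)$ descends to $\Sph$, then $B$ is a product of matrix algebras over $\Q$.
\end{cor}

\subsection{Singular models}

We call an $\E_1$-ring finite if its underlying spectrum is finite. The next result shows that regularity cannot be dropped from the corollaries above.

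\begin{thm}\label{thmexist} (cf. Section \ref{sectglobal}).
\begin{enumerate}
\item Let $F$ be a number field and let $N$ be the product of the primes ramified in $F$. The order $\Z+N^2\cO_F$ lifts to a finite $\E_1$-ring.
\item Let $X$ be a nonempty smooth proper scheme over $\Q$. There is a finite $\E_1$-ring $\cA$ such that $D(X)\simeq D(\Q\otimes\cA)$.
\end{enumerate}
\end{thm}

Thus $\Z[4i]$ has a lift, although $\Z[i]$ does not. The proof adapts the method of \cite{Burklund}, which is to place the obstructions to associativity above the Adams vanishing line.

We do not solve the problem in full. We do not decide which smooth schemes descend globally, and for singular orders there is a gap between Theorems \ref{thmscheme} and \ref{thmexist}; see Remark \ref{remgap}.

\section{Notations}

Tensor products are derived, and $\otimes$ stands for $\otimes_\Sph$. We use homological degrees. For a real number $c$, a spectrum is $c$-connective if its homotopy groups vanish in degrees $<c$. We write $\map(-,-)$ for mapping spectra.

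\subsection{Linear categories}\label{sectlinear}

We refer to \cite[Sections 4.8.4 and 4.8.5]{HA} for the following facts. For an $\E_\infty$-ring $k$, a $k$-linear category is a module over $D(k)$ in presentable $\infty$-categories. Linear functors are required to preserve colimits. For a $\Z$-linear category $\cD$ we set
$$\cD/p:=D(\F_p)\otimes_{D(\Z)}\cD,$$
so that $D(A)/p\simeq D(A\otimes_\Z\F_p)$.

Given a map $k\rightarrow\Z$ of $\E_\infty$-rings, we set $E_k:=\F_p\otimes_k\F_p$. Then $D(E_k)$ is the category of $k$-linear endofunctors of $D(\F_p)$, and it acts on $D(\F_p)\otimes_{D(k)}\cC$ naturally in the $k$-linear category $\cC$. If $\cD\simeq D(\Z)\otimes_{D(k)}\cC$, then
$$\cD/p\simeq D(\F_p)\otimes_{D(k)}\cC,$$
and the action of $D(E_\Z)$ on $\cD/p$ factors through the restriction functor $D(E_\Z)\rightarrow D(E_k)$.

\subsection{Filtrations}

A filtered spectrum $Y^*$ is a functor $\Z^{\mathrm{op}}\rightarrow\mathrm{Sp}$. It is complete if $\lim Y^*\simeq0$. We use the Day convolution, for which the Whitehead tower $\tau_{\geq*}$ is lax symmetric monoidal and the functor $\mathrm{colim}$ is symmetric monoidal. Let $\mathbf R$ be a filtered $\E_\infty$-ring. We denote by $\mathbf R(q)$ the $\mathbf R$-module with $\mathbf R(q)^j=\mathbf R^{j-q}$. We have $\mathbf R(q)\otimes_{\mathbf R}\mathbf R(q')\simeq\mathbf R(q+q')$ and
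\begin{equation}\label{free}
\map_{\mathbf R}(W\otimes\mathbf R(q),Y^*)\simeq\map(W,Y^q)
\end{equation}
for any spectrum $W$ and any $\mathbf R$-module $Y^*$.

\subsection{Associative structures}

We recall Stasheff's obstruction theory for unital multiplications; see \cite{Stasheff} and \cite[Section 3]{Angeltveit}, and compare \cite[Section 2]{Burklund}. Let $\mathcal M$ be a presentably symmetric monoidal stable $\infty$-category, and let $\mathbf 1\rightarrow Y$ be a map with cofiber $V$. The space of $\E_1$-algebra structures on $Y$ with this unit is the limit of the tower
$$\cdots\rightarrow\mathrm A_3(Y)\rightarrow\mathrm A_2(Y)\rightarrow\mathrm A_1(Y)=*$$
of spaces of $A_n$-structures. The fiber of $\mathrm A_n(Y)\rightarrow\mathrm A_{n-1}(Y)$ over a point $a$ is the space of null-homotopies of a map
$$o(a):V^{\otimes n}[n-3]\rightarrow Y.$$
These constructions are compatible with symmetric monoidal functors which preserve colimits.

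\begin{lem}\label{lemlift}
Let $\Phi:\mathcal M\rightarrow\mathcal N$ be such a functor, and let $G_n$ be the fiber of
$$\map_{\mathcal M}(V^{\otimes n},Y)\rightarrow\map_{\mathcal N}(\Phi V^{\otimes n},\Phi Y).$$
Suppose that $\pi_{n-3}G_n=0$ for all $n\geq2$. Then any $\E_1$-algebra structure on $\Phi Y$ with the given unit is equivalent to the image of an $\E_1$-algebra structure on $Y$.
\end{lem}

\begin{proof}
Let $(b_n)$ be the given structure. Suppose that we have a point $a_{n-1}\in\mathrm A_{n-1}(Y)$ and a path from $\Phi a_{n-1}$ to $b_{n-1}$. Then $b_n$ provides a null-homotopy of $\Phi o(a_{n-1})$, hence a lift of $o(a_{n-1})$ to a map $\Sph[n-3]\rightarrow G_n$. A null-homotopy of this lift gives a point $a_n$ and a path from $\Phi a_n$ to $b_n$, lying over the previous data. We conclude by induction.
\end{proof}

\section{The operator $\chi$}

\subsection{Nilpotence}

The ring $E_\Z$ has homotopy groups $\F_p$ in degrees $0$ and $1$, and no others. Its Postnikov tower therefore gives a cofiber sequence of $E_\Z$-modules
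$$E_\Z\longrightarrow\F_p\stackrel{\chi}{\longrightarrow}\F_p[2].$$
For any $\Z$-linear category $\cD$ and any $M\in\cD/p$, we obtain a cofiber sequence
\begin{equation}\label{triangle}
\F_p\otimes_\Z M\longrightarrow M\stackrel{\chi_M}{\longrightarrow}M[2].
\end{equation}
It is natural in $M$ and is preserved by $\Z$-linear functors. We denote the $n$-fold composite by $\chi_M^n:M\rightarrow M[2n]$.

\begin{lem}\label{lemconn}
Let $R\rightarrow R'$ be a map of connective $\E_\infty$-rings with $m$-connective cofiber, and let $M,M'$ be connective $R'$-modules. The cofiber of $M\otimes_RM'\rightarrow M\otimes_{R'}M'$ is $(m+1)$-connective.
\end{lem}

\begin{proof}
The multiplication $R'\otimes_RR'\rightarrow R'$ has a section whose cofiber is $m$-connective. Its fiber is therefore an $m$-connective $R'$-bimodule. Now apply $M\otimes_{R'}(-)\otimes_{R'}M'$.
\end{proof}

\begin{prop}\label{propnil}
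Let $\cD$ be a $\Z$-linear category which descends to $k=\tau_{\leq2p-3}\Sph$. Then $\chi_M^p$ is null for any $M\in\cD/p$.
\end{prop}

\begin{proof}
By Section \ref{sectlinear}, it suffices to show that $\chi^p:\F_p\rightarrow\F_p[2p]$ is null as a map of $E_k$-modules. We show that the whole restriction map
\begin{equation}\label{res}
\pi_{-2p}\,\map_{E_\Z}(\F_p,\F_p)\rightarrow\pi_{-2p}\,\map_{E_k}(\F_p,\F_p)
\end{equation}
vanishes. Set $THH(\F_p/k):=\F_p\otimes_{E_k}\F_p$. By adjunction, (\ref{res}) is the $\F_p$-linear dual of the second map in
\begin{equation}\label{comp}
THH_{2p}(\F_p)\rightarrow THH_{2p}(\F_p/k)\rightarrow HH_{2p}(\F_p/\Z).
\end{equation}

The cofiber of $\Sph\rightarrow k$ is $(2p-1)$-connective. By Lemma \ref{lemconn}, the cofiber of $E_\Sph\rightarrow E_k$ is $2p$-connective. By the same lemma, the cofiber of $THH(\F_p)\rightarrow THH(\F_p/k)$ is $(2p+1)$-connective. Hence the first map in (\ref{comp}) is surjective.

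By B\"okstedt's theorem we have $THH_*(\F_p)=\F_p[u]$ with $u$ in degree $2$, while $HH_*(\F_p/\Z)$ is the divided power algebra on a class $y$ of degree $2$; see \cite{Bokstedt} and \cite[Section IV.4]{NS}. The ring map between them sends $u$ to $cy$ for some $c\in\F_p$, hence it sends $u^p$ to
$$c^py^p=c^p\,p!\,\gamma_p(y)=0.$$So the composite (\ref{comp}) is zero, and therefore so is the second map.
\end{proof}

\begin{lem}\label{lemthick}
Let $\cD$ be any $\Z$-linear category, and let $M\in\cD/p$ be such that $\chi_M^n$ is null for some $n\geq1$. Then $M$ belongs to the thick subcategory of $\cD/p$ generated by $\F_p\otimes_\Z M$.
\end{lem}

\begin{proof}
By (\ref{triangle}) and the octahedral axiom, the fiber of $\chi_M^n$ is an iterated extension of the objects $(\F_p\otimes_\Z M)[2i]$ for $0\leq i<n$. Since $\chi_M^n$ is null, $M$ is a retract of this fiber.
\end{proof}

\subsection{Rings and schemes}\label{sectschemes}

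\begin{proof}[Proof of Theorem \ref{thmring}]
Suppose that $\mathrm{pd}_A(M)$ is finite. Then
$$\F_p\otimes_\Z M\simeq A/p\otimes_AM$$
is represented by a bounded complex of projective $A/p$-modules. Such objects form a thick subcategory of $D(A/p)$. Hence $\mathrm{pd}_{A/p}(M)$ is finite, by Proposition \ref{propnil} and Lemma \ref{lemthick}. If $\mathrm{pd}_{A/p}(M)$ is finite, the stated equality is the first change of rings theorem \cite[Theorem 4.3.3]{Weibel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmscheme}]
Suppose that $p=\sum_{i=1}^ma_ib_i$ with $m\geq1$ and $a_i,b_i\in\mathfrak m_x$. We set
$$Q:=\Z[s_1,\dots,s_m,t_1,\dots,t_m]\Big/\Big(p-\sum_is_it_i\Big).$$
This ring is flat over $\Z$, and it maps to $\cO_{X,x}$ by $s_i\mapsto a_i$ and $t_i\mapsto b_i$. The ideal $\mathfrak n$ generated by the $s_i$ and the $t_i$ is maximal, with residue field $\kappa\simeq\F_p$. The local ring $Q_{\mathfrak n}$ has dimension $2m$ and its maximal ideal has $2m$ generators. Hence $Q_{\mathfrak n}$ is regular and $\kappa$ is a perfect $Q$-module. On the other hand, the local ring of $Q/p$ at $\mathfrak n$ has dimension $2m-1$ and embedding dimension $2m$. By Serre's criterion, $\kappa$ is not a perfect $Q/p$-module.

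The morphism $i:\mathrm{Spec}(\kappa(x))\rightarrow X$ is affine, so $i_*$ preserves colimits. We consider the $\Z$-linear functors
$$D(\kappa(x))\stackrel{i_*}{\longrightarrow}D(X)\longrightarrow D(\cO_{X,x})\longrightarrow D(Q),$$
where the second functor takes the stalk at $x$ and the third is restriction of scalars. Their composite is restriction of scalars along $Q\rightarrow\kappa(x)$.

We view the $\F_p$-algebra $\kappa(x)$ as an object of $D(\kappa(x))/p$. By Proposition \ref{propnil}, $\chi^p$ is null on its image in $D(X)/p$, hence on its image in $D(Q)/p\simeq D(Q/p)$. This last object is a nonzero direct sum of copies of $\kappa$, so $\chi^p_\kappa$ is null. By Lemma \ref{lemthick}, $\kappa$ lies in the thick subcategory of $D(Q/p)$ generated by the perfect complex $Q/p\otimes_Q\kappa$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corregular}]
Let $R$ be an unramified regular local ring essentially of finite type over $\Z$. It is a domain of characteristic zero, hence flat over $\Z$. If its residue characteristic is $p>0$, then $R/p$ is regular. Since prime fields are perfect, $R$ is a local ring of a smooth $\Z$-algebra. Together with Theorem \ref{thmscheme}, this gives (1).

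(2) If $R$ is unramified, then by the previous paragraph it is a localization of an \'etale algebra over $\Z[\mathbb N^d]$ for some $d$. This \'etale algebra lifts to an \'etale $\E_\infty$-algebra over $\Sph[\mathbb N^d]$ by \cite[Theorem 7.5.0.6]{HA}. After localization we obtain an $\E_\infty$-ring which is flat over $\Sph$ and has $\pi_0\simeq R$. Its homology is $R$. The next two implications are clear, and the last condition implies the first by Theorem \ref{thmscheme}.

(3) If $D(X)$ descends, then $X$ is smooth and proper over $\Z$ by (1). Its Stein factorization is \'etale over $\Z$, hence equal to $\mathrm{Spec}(\Z)$ by Minkowski's theorem. Thus $X$ is either $\mathrm{Spec}(\Z)$ or a relative curve with geometrically connected fibers. Such a curve has genus zero by \cite{Fontaine}, and it is $\mathbb P^1_\Z$ since $\mathrm{Br}(\Z)$ and $\mathrm{Pic}(\Z)$ vanish. Conversely, $D(\mathbb P^1_\Z)$ is the category of representations of the Kronecker quiver in $D(\Z)$, which is the base change of the category of its representations in spectra.
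\end{proof}

\subsection{Orders}\label{sectorders}

\begin{proof}[Proof of Corollary \ref{cororder}]
Let $p$ be a prime number. We choose a finite unramified extension $K/\Q_p$, with ring of integers $W$ and residue field $\F_q$, such that $\bar A:=A\otimes_\Z\F_q$ is split modulo its radical and such that
$$B_K\simeq\prod_jM_{n_j}(K_j)$$
for some field extensions $K_j/K$. This is possible because any central simple algebra over a $p$-adic field has an unramified splitting field. By Theorem \ref{thmring}, $A/p$ has finite global dimension. So does $\bar A$, as $\F_q/\F_p$ is separable.

Idempotents lift, so $K_0(A_W)\simeq K_0(\bar A)$. The minimal projective resolution of an $A_W$-lattice $L$ reduces to that of $L/p$, hence it is finite. It follows that
\begin{equation}\label{kzero}
K_0(A_W)\longrightarrow K_0(B_K)
\end{equation}
is surjective. This map is compatible with the pairings given by $\mathrm{rank}_W\mathrm{Hom}$ and $\dim_K\mathrm{Hom}$ respectively. The matrix of the first pairing is the Cartan matrix of $\bar A$, which is invertible over $\Z$ since $\bar A$ has finite global dimension. Therefore (\ref{kzero}) is bijective and the second pairing is unimodular. But the matrix of the second pairing is diagonal with entries $[K_j:K]$, so $K_j=K$ for all $j$. Hence the center of $B$ is unramified at $p$. Since $p$ is arbitrary, the center is a product of copies of $\Q$.

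Consequently $\mathrm{Gal}(K/\Q_p)$ acts trivially on $K_0(B_K)$, hence on $K_0(\bar A)$. This means that $A/p$ is already split modulo its radical, so that $K_0(A_{\Z_p})\simeq K_0(A_W)$. In view of (\ref{kzero}), the map $K_0(B_{\Q_p})\rightarrow K_0(B_K)$ is surjective. This map is diagonal, and its entries are the indices at $p$ of the simple factors of $B$. These factors are therefore split at all finite primes. They are split over $\Q$ by the reciprocity law and the Albert--Brauer--Hasse--Noether theorem.
\end{proof}

\section{Finite ring spectra}

In this section we prove Theorem \ref{thmexist}. We construct a lift over the $p$-complete sphere $\Sph_p$ at each bad prime, and we glue these lifts to one defined away from the bad primes.

\subsection{The filtered sphere}

We use the filtered model for the Adams spectral sequence, as in \cite{GIKR}. We consider the map of complete filtered $\E_\infty$-rings
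$$\fS^*:=\mathrm{Tot}\big(\tau_{\geq*}\,\F_p^{\otimes(\bullet+1)}\big)\longrightarrow
\fZ^*:=\mathrm{Tot}\big(\tau_{\geq*}\,\F_p^{\otimes_\Z(\bullet+1)}\big),$$
and we denote its fiber by $\fI^*$. For $j\leq0$ we have $\fS^j\simeq\Sph_p$ and $\fZ^j\simeq\Z_p$.

\begin{lem}\label{lemadams}
For any $j\geq0$, we have $\fZ^j\simeq p^j\Z_p$, and $\fI^j$ is $(j/2)$-connective.
\end{lem}

\begin{proof}
The groups $\pi_{t-s}\mathrm{gr}^t\fS$ and $\pi_{t-s}\mathrm{gr}^t\fZ$ are the groups $\mathrm{Ext}^{s,t}(\F_p,\F_p)$ computed over the Hopf algebras $\pi_*E_\Sph$ and $\pi_*E_\Z$ respectively. The second Hopf algebra is exterior on a class of degree $1$. Hence $\mathrm{gr}^t\fZ\simeq\F_p$ is concentrated in degree $0$ for all $t\geq0$. By completeness, $\fZ^j$ is a subgroup of index $p^j$ in $\fZ^0\simeq\Z_p$.

The first Hopf algebra is the dual Steenrod algebra. Its groups $\mathrm{Ext}^{s,t}$ vanish for $t<s$. For $t=s$ they map isomorphically to those of the second, because $\pi_1E_\Sph\simeq\pi_1E_\Z$. By Adams' vanishing theorem \cite[Theorem 3.4.5]{Ravenel}, they also vanish for $0<t-s<s$. Hence $\mathrm{gr}^t\fI$ is $(t/2)$-connective, and the result follows since $\fI^*$ is complete.
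\end{proof}

\subsection{Lifts over the $p$-complete sphere}

Let $A$ be an $\E_1$-$\Z$-algebra which is perfect as a $\Z$-module, and suppose that $\Q\otimes A\neq0$. The quotient of $\pi_0A$ by its torsion is a nonzero ring which is free of finite rank over $\Z$, so its unit is a primitive vector. We may therefore choose a splitting
$$A\simeq\Z\oplus A'$$
of the unit in $D(\Z)$. The complex $A'$ is a finite sum of shifts of cyclic groups. Taking the corresponding sum of spheres and Moore spectra, we obtain a finite spectrum $W$ with $\Z\otimes W\simeq A'$. We fix an integer $a\geq0$ such that the cells of $W$ lie in degrees $[-a,a]$. If $A$ is discrete and torsion free, we may take $a=0$.

For $m\geq1$ we consider the $\E_1$-$\Z$-algebra
$$A\langle m\rangle:=A\times_{A\otimes_\Z\Z/m}\Z/m.$$
The map $A\langle m\rangle\rightarrow A$ is a rational equivalence. If $A$ is discrete and torsion free, then $A\langle m\rangle$ is the subring $\Z+mA$.

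\begin{prop}\label{proplocal}
Let $q\geq6a+2$. There is an $\E_1$-$\Sph_p$-algebra $\cA_p$, perfect as an $\Sph_p$-module, together with an equivalence of $\E_1$-$\Z_p$-algebras
$$\Z_p\otimes_{\Sph_p}\cA_p\simeq A\langle p^q\rangle\otimes_\Z\Z_p.$$
\end{prop}

\begin{proof}
We first put a filtration on the right hand side. Let $\mathbf T$ be the ring $\Z/p^q$ with its $p$-adic filtration. By Lemma \ref{lemadams}, there is a levelwise surjective map $\fZ\rightarrow\mathbf T$ of discrete filtered commutative rings. The $j$-th step of its kernel is $p^{\max(j,q)}\Z_p$, so multiplication by $p^q$ identifies this kernel with $\fZ(q)$. We define an $\E_1$-$\fZ$-algebra
$$\mathbf A:=(A\otimes_\Z\fZ)\times_{A\otimes_\Z\mathbf T}\mathbf T.$$
We have $\mathrm{colim}\,\mathbf A\simeq A\langle p^q\rangle\otimes_\Z\Z_p$. The splitting of $A$ gives an equivalence of $\fZ$-modules
$$\mathbf A\simeq\fZ\oplus\big(A'\otimes_\Z\fZ(q)\big),$$
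under which the unit is the inclusion of the first summand.

Let $\Phi:=\fZ\otimes_{\fS}(-)$. We set $V:=W\otimes\fS(q)$ and $Y:=\fS\oplus V$, so that $\Phi Y\simeq\mathbf A$ compatibly with units. By (\ref{free}), the spectrum $G_n$ of Lemma \ref{lemlift} is
$$G_n\simeq\map\Big(W^{\otimes n},\ \fI^{nq}\oplus\big(W\otimes\fI^{(n-1)q}\big)\Big).$$
Let $n\geq2$. By Lemma \ref{lemadams}, the connectivity of $G_n$ is at least
$$\frac{(n-1)q}{2}-(n+1)a\ \geq\ n-1+(2n-4)a\ \geq\ n-1.$$
In particular $\pi_{n-3}G_n=0$. By Lemma \ref{lemlift}, $Y$ has an $\E_1$-$\fS$-algebra structure such that $\Phi Y\simeq\mathbf A$ as algebras. We set $\cA_p:=\mathrm{colim}\,Y$. Its underlying module is $\Sph_p\oplus(W\otimes\Sph_p)$, and the required equivalence holds because $\mathrm{colim}$ is symmetric monoidal and preserves colimits.
\end{proof}

\subsection{Global lifts}\label{sectglobal}

We keep the notation of the previous section.

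\begin{prop}\label{propglobal}
Let $q\geq6a+2$ and $N\geq1$. Let $\mathcal B$ be an $\E_1$-$\Sph[1/N]$-algebra, perfect as a module, endowed with an equivalence of algebras $\Q\otimes\mathcal B\simeq\Q\otimes A$. Then there is a finite $\E_1$-ring $\cA$ such that $\cA[1/N]\simeq\mathcal B$, together with a cartesian square of $\E_1$-$\Z$-algebras
\[\xymatrix{
\Z\otimes\cA\ar[r]\ar[d]&\Z\otimes\mathcal B\ar[d]\\
\prod_{p\mid N}A\langle p^q\rangle\otimes_\Z\Z_p\ar[r]&\prod_{p\mid N}A\otimes_\Z\Q_p.
}\]
\end{prop}

\begin{proof}
For $p\mid N$, let $\cA_p$ be given by Proposition \ref{proplocal}. Since $\Z\otimes\Sph_p\simeq\Z_p$ and $\Sph_p[1/p]\simeq\Q_p$, we have
$$\Z\otimes\cA_p\simeq A\langle p^q\rangle\otimes_\Z\Z_p\quad\textrm{and}\quad\cA_p[1/p]\simeq A\otimes_\Z\Q_p.$$
We define $\cA$ as the fiber product of $\mathcal B$ and $\prod_{p\mid N}\cA_p$ over $\prod_{p\mid N}A\otimes_\Z\Q_p$. Inverting $N$ gives $\cA[1/N]\simeq\mathcal B$, and applying $\Z\otimes(-)$ gives the square of the proposition.

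The spectrum $\cA$ is bounded below, so it is finite as soon as its total homology is finitely generated. We consider the map
$$H_n(\mathcal B,\Z)\oplus\prod_{p\mid N}H_n(\cA_p,\Z)\longrightarrow\prod_{p\mid N}\pi_nA\otimes_\Z\Q_p$$
in the Mayer--Vietoris sequence. Its source has finite torsion and vanishes for almost all $n$. Modulo torsion, $H_n(\mathcal B,\Z)$ is a $\Z[1/N]$-lattice in $\pi_nA\otimes_\Z\Q$, and $H_n(\cA_p,\Z)$ is a $\Z_p$-lattice in $\pi_nA\otimes_\Z\Q_p$. The map is surjective because $\Z[1/N]$ is dense in $\prod_{p\mid N}\Q_p$. Hence $H_n(\cA,\Z)$ is its kernel. This kernel is finitely generated, since the intersection of the above lattices is a $\Z$-lattice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexist}]
(1) We take $A=\cO_F$, $a=0$ and $q=2$. The ring $\cO_F[1/N]$ is \'etale and free over $\Z[1/N]$. By \cite[Theorem 7.5.0.6]{HA}, it lifts to an \'etale $\Sph[1/N]$-algebra $\mathcal B$, which is free of finite rank. Let $\cA$ be given by Proposition \ref{propglobal}. By the proof of that proposition, $H_*(\cA,\Z)$ is concentrated in degree $0$, where it is the ring
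$$\big\{x\in\cO_F[1/N]\ :\ x\in\Z_p+p^2(\cO_F\otimes_\Z\Z_p)\textrm{ for all }p\mid N\big\}=\Z+N^2\cO_F.$$

(2) By spreading out and Nagata compactification, $X$ has a proper flat model $\mathcal X$ over $\Z$. The category $D(\mathcal X)$ has a compact generator \cite{BV}. Its endomorphism algebra $A$ is perfect over $\Z$ since $\mathcal X$ is proper. Using right modules, we have $D(X)\simeq D(\Q\otimes A)$, and $\Q\otimes A$ is a nonzero smooth and proper $\Q$-algebra.

A smooth and proper algebra over a filtered colimit of $\E_\infty$-rings is the base change of a smooth and proper algebra defined over one of them. This is due to To\"en \cite{Toen} for discrete rings, and we refer to \cite{Mathew} for $\E_\infty$-rings. Since $\Q\simeq\mathrm{colim}_N\,\Sph[1/N]$, we obtain $N$ and $\mathcal B$ as in Proposition \ref{propglobal}. The resulting finite $\E_1$-ring satisfies $\Q\otimes\cA\simeq\Q\otimes A$.
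\end{proof}

\begin{rem}
Let $F\neq\Q$ be a number field. By Theorem \ref{thmexist}, some order in $F$ has a lift. By Corollary \ref{cororder}, no order of finite global dimension in a matrix algebra over $F$ has one. So the lifts constructed above have no resolution of singularities by orders defined over $\Sph$, even by noncommutative ones.
\end{rem}

\begin{rem}\label{remgap}
The orders $\Z+N\cO_F$ satisfy the necessary condition of Theorem \ref{thmscheme}, but Proposition \ref{proplocal} does not apply with $q=1$. We do not know whether all of them have lifts.
\end{rem}

\end{document}
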